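\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\E}{\mathrm E}
\newcommand{\D}{\mathrm D}
\newcommand{\hn}{\mathcal H^{n-1}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dhn}{\,\mathrm d\mathcal H^{n-1}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\PS}{\mathcal P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The new jump set in the approximation of $SBD$ functions]{The optimal bound on the new jump set\\ in the strong approximation of $SBD$ functions}
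\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be an $SBD$ function with strain in $L^p$, and let $\Sigma_u$ be the set of points near which its jump set has infinite measure. We approximate $u$ in the $BD$ norm, and its strain in $L^p$, by functions that are smooth on both sides of a compact $C^1$ manifold. The measure of the newly created jump set is asymptotically at most $C_n\hn(\Sigma_u)$. This strengthens and unifies three density theorems of Crismale. For every $p>1$ the bound is optimal up to the dimensional constant. A scalar example shows that the measure of the new jump set may even be forced to diverge, which gives a negative answer to a question left open by De Philippis, Fusco, and Pratelli and by Crismale. As an application we obtain a sharp condition for the absence of a Lavrentiev gap in fracture energies with a pre-existing crack.
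\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\Rn$, $n\ge2$, be a bounded open Lipschitz set. A displacement $u\in L^1(\Omega;\Rn)$ belongs to $SBD(\Omega)$ if its symmetrised distributional gradient is a finite measure of the form
\[
\E u=e(u)\,\mathcal L^n+\E^ju\,,\qquad \E^ju=[u]\odot\nu_u\,\hn\llcorner J_u\,.
\]
In the variational theory of fracture $e(u)$ is the elastic strain, $J_u$ is the crack, and $[u]$ is its opening. For $1\le p<\infty$ one considers
\[
SBD^p_\infty(\Omega):=\{u\in SBD(\Omega)\colon e(u)\in L^p\}\,,\qquad
SBD^p(\Omega):=\{u\in SBD^p_\infty(\Omega)\colon \hn(J_u)<\infty\}\,,
\]
and the spaces $SBV^p_\infty$, $SBV^p$ defined in the same way with the full gradient.

Density theorems for the Griffith energy go back to Chambolle \cite{Cha04}; see \cite{CC19} for the general case. Approximation in norm was studied in $SBV$ by Braides and Chiad\`o Piat \cite{BCP} and by De Philippis, Fusco, and Pratelli \cite{DFP}, and in $SBD$ by Crismale \cite{Cri}. (It cannot be extended to all of $BD$, where $BV$ is not dense \cite{LN}.) The main theorem of \cite{Cri} provides, for $u\in SBD^p(\Omega)$ and $p>1$, piecewise smooth functions $u_k$ such that $u_k\to u$ in $BD$, $e(u_k)\to e(u)$ in $L^p$, and $\hn(J_{u_k}\triangle J_u)\to0$.

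Two questions were left open. The first is whether the assumption $\hn(J_u)<\infty$ can be removed, the last property being replaced by
\begin{equation}\tag{N}\label{eq:N}
\hn(J_{u_k}\sm J_u)\to0\,.
\end{equation}
This is possible for $p=1$ (\cite[Theorem~A]{DFP}, \cite[Theorem~1.2]{Cri}). For $p>1$, \cite[Theorem~B]{DFP} and \cite[Theorem~1.3]{Cri} give no bound on the \emph{new jump set} $J_{u_k}\sm J_u$; see \cite[Remark~5.3]{Cri}. The later $SBV$ theorem of Conti, Focardi, and Iurlano \cite{CFI} allows jump sets of infinite measure and gives the convergence of cohesive surface energies, but it controls the measure of the jump sets only if $\hn(J_u)<\infty$. The second question \cite[Remark~5.4]{Cri} is whether for $p>1$ the sets $J_{u_k}$ can be taken to be $C^1$ manifolds, as in \cite{DFP}, while keeping $u_k$ smooth up to $J_{u_k}$.

We answer both. The relevant object is the compact set
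\[
\Sigma_u:=\{x\in\ol\Omega\colon \hn(J_u\cap B_r(x))=\infty\ \text{ for every }r>0\}\,,
\]
which is empty exactly when $\hn(J_u)<\infty$. We call $v$ \emph{regular} if
\[
v=\phi+\chi_A\psi\,,\qquad \phi,\psi\in C_c^\infty(\Rn;\Rn)\,,\qquad A\subset\subset\Omega\text{ open, of class }C^1,
\]
and there is a compact $C^1$ hypersurface $M\subset\partial A$, possibly disconnected and with possibly empty $C^1$ boundary, such that $v\in C^\infty(\ol\Omega\sm M;\Rn)$ and $\hn(M\sm J_v)=0$. In particular $v\in W^{m,\infty}(\Omega\sm M;\Rn)$ for all $m$.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$ and $u\in SBD^p_\infty(\Omega)$. There are regular functions $u_k$ such that
\begin{subequations}
\begin{gather}
\lim_{k\to\infty}\big(\|u_k-u\|_{BD(\Omega)}+\|e(u_k)-e(u)\|_{L^p(\Omega)}\big)=0\,,\label{eq:main1}\\
\limsup_{k\to\infty}\hn(J_{u_k}\sm J_u)\le C_n\,\hn(\Sigma_u)\,,\label{eq:main2}
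\end{gather}
\end{subequations}
where $C_n$ depends only on $n$. If $p=1$, the right-hand side of \eqref{eq:main2} can be replaced by $0$. If $\hn(J_u)<\infty$, then $\hn(J_{u_k}\triangle J_u)\to0$.
\end{theorem}

Thus \eqref{eq:N} holds as soon as $J_u$ has locally finite measure outside a closed $\hn$-negligible subset of $\ol\Omega$. Up to negligible changes of the jump sets, the statement contains Theorems~1.1, 1.2, and 1.3 of \cite{Cri}. (For the $L^p$ convergence outside small sets $E_k$ stated there, take $E_k=\{|u_k-u|>1\}$.)

The error term in \eqref{eq:main2} is necessary, even for the much weaker notion of approximation
\begin{equation}\label{eq:weak}
v_j\in SBD^p(\Omega)\,,\qquad v_j\to u\ \text{ in }L^1(\Omega;\Rn)\,,\qquad \sup_j\|e(v_j)\|_{L^p(\Omega)}<\infty\,.
\end{equation}

\begin{theorem}\label{thm:sharp}
There is $c_n>0$, depending only on $n$, with the following property. For every compact $K\subset\Omega$ of upper Minkowski dimension at most $n-1$ there is a bounded $u\in SBV(\Omega;\Rn)$, with $e(u)\in L^\infty$ and $\Sigma_u\subset K$, such that
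\[
\liminf_{j\to\infty}\hn(J_{v_j}\sm J_u)\ge c_n\,\hn(K)
\]
for every $p>1$ and every sequence satisfying \eqref{eq:weak}.
\end{theorem}

For these sets $K$ and $p>1$, the worst case of the new jump set, among all $u$ with $\Sigma_u\subset K$, is therefore comparable to $\hn(K)$. In particular \emph{all such $u$ admit an approximation with \eqref{eq:main1} and \eqref{eq:N} if and only if $\hn(K)=0$}. Passing to a subset, one gets the same equivalence for every countably $\hn$-rectifiable compact $K\subset\Omega$. We do not know whether it holds for every compact set.

Theorem~\ref{thm:sharp} relies on the symmetric gradient (see Remark~\ref{rem:SBV}), so it leaves open the question in the setting of \cite{DFP}. This is settled by a second construction.

\begin{theorem}\label{thm:scalar}
For every $p>1$ there is a bounded scalar function $f\in SBV^p_\infty(\Omega)$ such that, for $u=fe_1$, every sequence satisfying \eqref{eq:weak} has $\hn(J_{v_j}\sm J_u)\to\infty$. In particular, if $f_j\in SBV^p(\Omega)$ converge to $f$ in $L^1$ and $\nabla f_j$ is bounded in $L^p$, then $\hn(J_{f_j}\sm J_f)\to\infty$.
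\end{theorem}

Let us outline the proofs. For Theorem~\ref{thm:main} we subtract a function carrying most of $\E^ju$ and cut out a neighbourhood of $\Sigma_u$. We then apply the main theorem of \cite{Cri}, which we use and do not reprove. To turn the jump set into a manifold we separate the smooth pieces by thin channels, filled with one smooth function that does not depend on their width. This replaces the capacity argument suggested in \cite[Remark~5.4]{Cri}, which requires $p\le2$.

The function in Theorem~\ref{thm:sharp} describes a linkage with one degree of freedom, made of blocks accumulating on $K$. The blocks are joined by rods with many lengthwise cracks, which bend at almost no cost but are expensive to stretch or to cut. A competitor has to follow the motion far from $K$. Near $K$ it has too little jump set to do so, and it must break the linkage along a surface enclosing $K$. In Theorem~\ref{thm:scalar} the increment of $f$ is distributed over a Cantor family of gaps, and thin elastic bridges prevent a competitor from moving it into a few of them. Slender structures are a familiar way to prescribe soft modes in elasticity \cite{CES}, and Cantor sets have been used to produce Lavrentiev gaps in \cite{FMM,BDS}.

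Section~\ref{sec:prel} collects the results we quote. Section~\ref{sec:aux} contains three auxiliary approximations, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. Theorems~\ref{thm:sharp} and~\ref{thm:scalar} are proven in Section~\ref{sec:opt}, and the application is in Section~\ref{sec:appl}.

\section{Notation and preliminaries}\label{sec:prel}

We write $|F|$ for the Lebesgue measure of $F$ in the appropriate dimension, $(F)_r$ for its open $r$-neighbourhood, and $p'=p/(p-1)$. A \emph{rigid motion} is an affine map with skew-symmetric gradient. We fix a smooth radial mollifier $\varphi$, positive exactly on $B_1$, and set $\varphi_r=r^{-n}\varphi(\cdot/r)$. Inclusions between jump sets are understood up to $\hn$-negligible sets. We let
\[
\|u\|_{(p)}:=\|u\|_{L^1(\Omega)}+|\E u|(\Omega)+\|e(u)\|_{L^p(\Omega)}\,,\qquad
\Delta(v,u):=\|v-u\|_{(p)}+\hn(J_v\sm J_u)\,.
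\]
Although $\Delta$ is not symmetric, it satisfies $\Delta(w,u)\le\Delta(w,v)+\Delta(v,u)$. We denote by $\PS$ the linear span of the restrictions to $\Omega$ of the functions $\psi\chi_D$, with $\psi\in C_c^\infty(\Rn;\Rn)$ and $D$ of finite perimeter.

\medskip\noindent{\bf $BV$ and $BD$ functions.}
Our references are \cite{AFP,ACDM,Bab,Tem}. The extension by zero of $u\in SBD(\Omega)$ is in $SBD(\Rn)$. By the Korn--Poincar\'e and trace inequalities, for every open cube $Q$ of side at most $1$ and every $z\in BD(Q)$ there is a rigid motion $a_Q$ with
\begin{equation}\label{eq:KP}
\|\chi_Q(z-a_Q)\|_{BD(\Rn)}\le C(n)\,|\E z|(Q)\,.
\end{equation}
If $v\in SBD$ and $|\xi|=1$, then on almost every line parallel to $\xi$ the function $v\cdot\xi$ is $SBV$, has approximate derivative $e(v)\xi\cdot\xi$, and jumps only at points of $J_v$ \cite{ACDM}. We use this together with the fact that orthogonal projections do not increase $\hn$.

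\begin{theorem}[{\cite[Theorem~1.1]{Cri}}]\label{thm:Cri}
Let $p>1$, $u\in SBD^p(\Omega)$, and $\eps>0$. There is a bounded $v\in SBV^p(\Omega;\Rn)$ with $\Delta(v,u)<\eps$ which is of class $C^\infty$ outside a finite union of compact pieces of $C^1$ hypersurfaces.
\end{theorem}

If $a$ is affine and $F$ is a subset of a ball $B$ with $|F|\ge c|B|$, then
\begin{equation}\label{eq:affine}
\|a\|_{L^\infty(B)}\le \frac{C(n,c)}{|B|}\int_F|a|\dx\,.
\end{equation}
After a linear change of variables, the same holds for any rectangular box $B$. We shall need the inequality of Chambolle, Conti, and Francfort \cite{CCF} in the following form.

\begin{lemma}\label{le:CCF}
Let $\ell>0$ and $c\in(0,1)$. Assume either that $D=D'$ is an open cube of side $\ell$, or that $D$ is a connected Borel set with $\diam D\le\ell/c$ and $D'=(D)_{c\ell}$. For every $v\in SBD(D')$ there are a rigid motion $R$ and a set $\omega$ such that
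\[
|\omega|\le C\ell\,\hn(J_v\cap D')\,,\qquad \int_{D\sm\omega}|v-R|\dx\le C\ell\int_{D'}|e(v)|\dx\,,\qquad C=C(n,c)\,.
\]
\end{lemma}

\begin{proof}
When $D$ is a cube and $D'$ is the concentric cube of double side, this is the result of \cite{CCF} with exponent $1$; see also \cite[Proposition~2.3 and Remark~2.4]{Cri}. The first case follows by extending $v$ across the faces with Nitsche's reflection \cite[Lemma~2.1]{Cri}, which increases $\hn(J_v)$ and $\|e(v)\|_{L^1}$ at most by a constant factor.

In the second case take the closed cubes of a grid of mesh $\sigma=c\ell/(8\sqrt n)$ that meet $D$, and triple them. We obtain at most $C$ cubes, whose doubles lie in $D'$. Any two are joined by a chain in which consecutive cubes overlap in measure at least $\sigma^n$. Apply the result to each cube, and let $\omega$ be the union of the exceptional sets. If $|\omega|\le\sigma^n/2$, then by \eqref{eq:affine} the rigid motions differ on $D'$ by at most $C\ell^{1-n}\int_{D'}|e(v)|\dx$, and any of them will do. Otherwise $\ell^{n-1}\le C\hn(J_v\cap D')$, and we may take $\omega=D$.
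\end{proof}

\section{Auxiliary density results}\label{sec:aux}

We first reproduce the jump part of $\E u$, disregarding the strain.

\begin{lemma}\label{le:match}
Let $u\in SBD(\Rn)$ and $\eps>0$. There is a finite sum $w=\sum_i\psi_i\chi_{D_i}$, with $\psi_i\in C_c^\infty(\Rn;\Rn)$ and $D_i$ bounded open sets of class $C^1$, such that $|\E^j(u-w)|(\Rn)<\eps$ and $\hn(J_w\sm J_u)<\eps$.
\end{lemma}

\begin{proof}
By rectifiability there are disjoint compact sets $T_1,\dots,T_m\subset J_u$ with $|\E^ju|(\Rn\sm\bigcup_iT_i)<\eps/2$, each contained in the boundary of a set $D_i$ as above. Orient $T_i$ by the inner normal to $D_i$, and choose an open $V_i\supset T_i$ with $\hn(\partial D_i\cap V_i\sm T_i)<\eps/m$. It suffices to take $\psi_i\in C_c^\infty(V_i;\Rn)$ with $\int_{\partial D_i}|\psi_i-\chi_{T_i}[u]|\dhn<\eps/(2m)$.
\end{proof}

The second lemma is a localised form of the classical discretisation of the values of a function through the coarea formula.

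\begin{lemma}\label{le:quant}
Let $p>1$, let $u\in SBV^p_\infty(\Omega;\Rn)$ be bounded, and let $F$ be compact with $|(F)_r|=O(r)$ as $r\to0$. For every $\eps>0$ there are $\zeta\in C_c^\infty(\Rn)$, equal to $1$ near $F$, and $q\in BV(\Omega;\Rn)$, with finitely many values, such that $v:=\zeta q+(1-\zeta)u$ satisfies $\Delta(v,u)<\eps$.
\end{lemma}

\begin{proof}
Here $C$ depends on $n$, $p$, and $F$. Fix $\sigma>0$. For small $r$ let $h=\sigma r^{1/p'}$ and $U_r=\Omega\cap(F)_r$. Take $\zeta\in C_c^\infty((F)_r;[0,1])$, equal to $1$ near $F$, with $|\nabla\zeta|\le C/r$. For $s\in(0,1)$ let $q^s$ have components $h\lfloor u_i/h+s\rfloor$, so that $|q^s-u|\le\sqrt n\,h$. By the coarea formula, $q^s\in BV$ for a.e.\ $s$, and $\int_0^1|\D q^s|(B)\,\mathrm ds\le n|\D u|(B)$ for every Borel set $B$. We may thus choose $q=q^s$ with $|\D q|(B)\le3n|\D u|(B)$ both for $B=U_r\sm J_u$ and for $B=J_u\cap\{|[u]|\le h\}$.

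The jumps of $q$ have amplitude at least $h$. Hence
\[
\hn(J_v\sm J_u)\le\frac Ch\int_{U_r}|\nabla u|\dx\le\frac C\sigma\,\|\nabla u\|_{L^p(U_r)}\,.
\]
Since $v-u=\zeta(q-u)$, we also have $|v-u|\le Ch$ and
\begin{align*}
\|\nabla(v-u)\|_{L^p(\Omega)}&\le Chr^{-1+1/p}+\|\nabla u\|_{L^p(U_r)}=C\sigma+\|\nabla u\|_{L^p(U_r)}\,,\\
|\E^j(v-u)|(\Omega)&\le C\int_{U_r}|\nabla u|\dx+C\int_{J_u}\min\{|[u]|,h\}\dhn\,.
\end{align*}
Let $r\to0$ and then $\sigma\to0$.
\end{proof}

\begin{proposition}\label{prop:regular}
Let $1\le p<\infty$ and $v\in\PS$. There are regular functions $w$ with $\Delta(w,v)$ arbitrarily small.
\end{proposition}

\begin{proof}
Write $v=\sum_{i=1}^m\psi_i\chi_{P_i}$, where $(P_i)$ is a partition of $\Omega$ into sets of finite perimeter, and let $S=\Omega\cap\bigcup_i\partial^*P_i$. Fix $\eps\in(0,1)$. In this proof $C$ depends on $v$, $p$, and $\Omega$. We fix $\kappa\in(0,1/2)$ so small that $\chi_H*\varphi_\eta\le3/4$ outside $H$, for all $\eta>0$, whenever $H$ is one of the two open sides of an entire $\kappa$-Lipschitz graph.

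\medskip\noindent{\bf Straightening the interfaces.}
We use the structure of Caccioppoli partitions \cite[Theorem~4.17]{AFP}, rectifiability, and the differentiation of measures. For $\hn$-a.e.\ $x\in S$ they give indices $i\ne j$ and a rotated $C^1$ graph $\Gamma=\{x_n=g(x')\}$ through $x$, with $|\nabla g|\le\kappa$ and sides $H^\pm$, such that
\[
\hn\big(B_\rho(x)\cap(S\cup\Gamma)\sm\Gamma^0\big)=o(\rho^{n-1})\,,\qquad |Z\cap B_\rho(x)|=o(\rho^n)\,.
\]
Here $Z=(H^-\sm P_i)\cup(H^+\sm P_j)$, and $\Gamma^0$ is the part of $\Gamma\cap\partial^*P_i\cap\partial^*P_j$ where $P_i$ and $H^-$ have the same outer normal. By Fubini's theorem there are arbitrarily small $\rho$ such that $\hn((Z\cup\Gamma)\cap\partial B_\rho(x))\le\eps\rho^{n-1}$ and a.e.\ point of $\partial B_\rho(x)$ is a density point of the element of the partition containing it.

The Vitali--Besicovitch theorem yields finitely many such balls $B_l$, with disjoint closures in $\Omega$, radii $\rho_l<\eps$, and $\sum_l\rho_l^{n-1}\le C$, and compact sets $T_l\subset\Gamma_l^0\cap B_l$, such that
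\begin{equation}\label{eq:T}
\hn\Big(\Big(S\cup\bigcup_l(\Gamma_l\cap B_l)\Big)\sm T\Big)\le C\eps\,,\qquad T:=\bigcup_lT_l\,.
\end{equation}
Let $i(l)$, $j(l)$ be the indices associated with $B_l$. We define a new partition $(P_i')$ by assigning $B_l\cap H_l^-$ to $i(l)$ and $B_l\cap H_l^+$ to $j(l)$. Then $|P_i'\triangle P_i|\le C\eps$ and $\hn(\Omega\cap\partial^*P_i'\sm T)\le C\eps$.

In the coordinates of $B_l$, let $T_l'\subset\R^{n-1}$ be the projection of $T_l$. Choose open sets $G_l\supset T_l'$ with $\sum_l|G_l\sm T_l'|<\eps$, and $\tau>0$, so that
\[
N_l:=\{x'\in G_l\,,\ |x_n-g_l(x')|<\tau\}\subset\subset B_l\,.
\]
The sets $\partial\Omega\cap\partial^*P_i'$ are essentially disjoint. Hence there are bounded open sets $N_i^\partial$ with $\hn(\partial\Omega\cap\partial^*P_i'\sm N_i^\partial)<\eps$, whose closures are disjoint from each other and from all $\ol{B_l}$. We now fix $\phi\in C_c^\infty(\Rn;\Rn)$ such that
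\begin{equation}\label{eq:phi}
|\phi|\le C\,,\qquad\phi=\psi_{j(l)}\ \text{ in }N_l\,,\qquad\phi=\psi_i\ \text{ in }N_i^\partial\,.
\end{equation}
Let $W_i$ be the union of $N_i^\partial$ and of the $N_l$ with $i\in\{i(l),j(l)\}$. Then $\hn(\partial^*P_i'\sm W_i)\le C\eps$.

\medskip\noindent{\bf Opening the channels.}
Let $f_i=\chi_{P_i'}*\varphi_\eta$. As $\Omega$ is Lipschitz, there is $t_0\in(3/4,1)$, depending only on $\Omega$, such that $f_i\le t_0$ outside $\Omega$ for small $\eta$. As $W_i$ is open, $\int_{\Rn\sm W_i}|\nabla f_i|\dx\le C\eps$ for small $\eta$. By the coarea formula and Sard's theorem there is $t\in(t_0,(1+t_0)/2)$ such that all the sets $A_i:=\{f_i>t\}$ are smooth and
\begin{equation}\label{eq:walls}
\hn(\partial A_i\sm W_i)\le C\eps\,.
\end{equation}
Their closures lie in $\Omega$, and they are disjoint because $\sum_if_i\le1$. Moreover $|A_i\triangle P_i'|\to0$ as $\eta\to0$.

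For small $\eta$ only $A_{i(l)}$ and $A_{j(l)}$ meet $N_l$, and $\ol{A_{j(l)}}\cap N_l\subset H_l^+$. In $N_l$ we have
\[
\nabla f_{i(l)}(x)=\int_{\R^{n-1}}\varphi_\eta\big(y',x_n-g_l(x'-y')\big)\,\big(\nabla g_l(x'-y'),-1\big)\,\mathrm dy'\,.
\]
Therefore $A_{i(l)}\cap N_l$ is the subgraph of a smooth $\kappa$-Lipschitz function $\tilde g_l$, with $g_l-2\eta\le\tilde g_l<g_l$. Take $\beta_l\in C_c^\infty(G_l;[0,1])$, independent of $\eta$ and equal to $1$ near $T_l'$. We modify $A_{i(l)}$ in $N_l$ by replacing $\tilde g_l$ with $\tilde g_l+\beta_l(g_l-\tilde g_l)$, which is $1$-Lipschitz for small $\eta$. The modified sets, still called $A_i$, are of class $C^1$ and have disjoint closures. They satisfy \eqref{eq:walls}, and $\partial A_{i(l)}$ coincides with $\Gamma_l$ near $T_l$.

Let $A=\bigcup_iA_i$, and set $w=\psi_i$ in $A_i$ and $w=\phi$ outside $A$. Since the closures of the $A_i$ are disjoint, $w=\phi+\chi_A\psi$ with $\psi\in C_c^\infty(\Rn;\Rn)$. By \eqref{eq:phi}, $w$ does not jump on $\partial A_{j(l)}\cap N_l$ or on $\partial A_i\cap N_i^\partial$, and it has the same traces as $v$ on $T$. With \eqref{eq:T}, \eqref{eq:walls}, and the choice of $G_l$, this gives $\hn(J_{w-v})\le C\eps$. As $|w|+|v|\le C$,
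\[
\hn(J_w\sm J_v)+|\E^j(w-v)|(\Omega)\le C\eps\,.
\]
Finally, $\phi$ does not depend on $\eta$ and $|\Omega\sm A|\to0$. So for small $\eta$ we have $\int_\Omega(|w-v|+|\nabla w-\nabla v|^p)\dx\le C\eps$, and $\Delta(w,v)\le C\eps^{1/p}$.

\medskip\noindent{\bf The boundary of the jump set.}
This step is in the spirit of \cite[Lemma~4.3]{DFP}. Let $\psi^\sigma=\beta(|\psi|^2/\sigma)\psi$, where $\beta$ is smooth, $\beta=0$ on $[0,1]$, and $\beta=1$ on $[2,\infty)$. Then $\psi^\sigma\to\psi$ uniformly and in $W^{1,p}$ as $\sigma\to0$. The compact set $\partial A\cap\operatorname{supp}\psi^\sigma$ lies in $J_w=\partial A\cap\{\psi\ne0\}$, which is open in $\partial A$. It therefore lies in the relative interior $M^\circ$ of a compact $C^1$ hypersurface with boundary $M\subset J_w$: take a regular superlevel set of a cut-off function that is smooth for a compatible smooth structure on $\partial A$.

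Let $\zeta\in C_c^\infty(\Rn)$ be nonzero exactly on $\{x\in\Omega\colon2\dist(x,M)<\dist(x,\partial A\sm M^\circ)\}$. It is nonzero on $M^\circ$ and vanishes near every point of $\partial A\sm M$. The sets $M^\circ\cap\{\psi^\sigma+s\zeta e_1=0\}$, $s>0$, are pairwise disjoint, so all but countably many are $\hn$-negligible. For such $s$ the function $\phi+\chi_A(\psi^\sigma+s\zeta e_1)$ is regular, and its jump set lies in $J_w$. It tends to $w$ in $\|\cdot\|_{(p)}$ when $s\to0$ and then $\sigma\to0$.
\end{proof}

\section{Proof of the main density theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:regular} it suffices to find approximations in $\PS$. Extend $u$ by zero, fix $\eps>0$, take $w$ from Lemma~\ref{le:match}, and let $z=u-w$. Then $z\in SBD(\Rn)$ has compact support, $e(z)\in L^p$, and $|\E^jz|(\Rn)<\eps$. Below, $C$ does not depend on $\eps$.

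\medskip\noindent{\bf The case $p=1$.}
We have $e(z*\varphi_r)=e(z)*\varphi_r+H$, where $H:=\E^jz*\varphi_r$ is smooth, symmetric, and compactly supported, with $\|H\|_{L^1}<\eps$. For small $r$, the function $v=w+z*\varphi_r\in\PS$ satisfies $\Delta(v,u)\le C\eps$.

\medskip\noindent{\bf The case $p>1$ and $\hn(\Sigma_u)=\infty$.}
Only \eqref{eq:main1} has to be shown. We turn $H$ into jumps by the usual sawtooth construction (cf.\ \cite{Alb}). Let
\[
s(x)=-\sum_Q\chi_Q(x)\,H(x_Q)(x-x_Q)\,,
\]
the sum being over the cubes $Q$, with centres $x_Q$, of a grid. As the mesh tends to $0$, we have $s\to0$ and $e(s)\to-H$ uniformly, and $\limsup|\E^js|(\Rn)\le C\|H\|_{L^1}$. So $v=w+z*\varphi_r+s\in\PS$ satisfies $\|v-u\|_{(p)}\le C\eps$ if $r$, and then the mesh, are small.

\medskip\noindent{\bf The case $p>1$ and $\hn(\Sigma_u)<\infty$.}
Since $|\Sigma_u|=0$, there is an open $V\supset\Sigma_u$ with $\|e(z)\|_{L^1(V)}+\|e(z)\|_{L^p(V)}<\eps$. Cover the compact set $\Sigma_u$ by finitely many small open balls, almost optimally for the spherical Hausdorff measure. Cover each ball by $2^n$ closed dyadic cubes of comparable size, and keep the maximal cubes. We get finitely many disjoint open cubes $Q_i\subset V$, of side at most $1$, such that $\Sigma_u$ lies in the interior $U$ of $\bigcup_i\ol{Q_i}$ and
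\[
\sum_i\hn(\partial Q_i)\le C_n\hn(\Sigma_u)+\eps\,.
\]
With $a_{Q_i}$ as in \eqref{eq:KP}, let $\tilde u:=u-\sum_i\chi_{Q_i}(z-a_{Q_i})$. Then
\[
\|\tilde u-u\|_{(p)}\le C|\E z|(V)+\|e(z)\|_{L^p(V)}\le C\eps\,.
\]
Since $\tilde u=w+a_{Q_i}$ in $Q_i$, we have $J_{\tilde u}\subset J_w\cup\bigcup_i\partial Q_i\cup(J_u\sm U)$ in $\Omega$. The compact set $\ol\Omega\sm U$ does not meet $\Sigma_u$, so $\hn(J_u\sm U)<\infty$. Hence
\[
\tilde u\in SBD^p(\Omega)\,,\qquad\hn(J_{\tilde u}\sm J_u)\le C_n\hn(\Sigma_u)+2\eps\,.
\]
Theorem~\ref{thm:Cri} gives a bounded $\hat u\in SBV^p(\Omega;\Rn)$ with $\Delta(\hat u,\tilde u)<\eps$, smooth outside a finite union $F_0$ of compact pieces of $C^1$ hypersurfaces. Apply Lemma~\ref{le:quant} to $\hat u$ with $F=F_0\cup\partial\Omega$. We get $v=\zeta q+(1-\zeta)\hat u$ with $\Delta(v,\hat u)<\eps$, and $v\in\PS$ because $(1-\zeta)\hat u\in C_c^\infty(\Omega;\Rn)$. As $\eps$ is arbitrary, \eqref{eq:main1} and \eqref{eq:main2} follow.

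\medskip\noindent{\bf Jump sets of finite measure.}
By \eqref{eq:main1}, $\int_{J_u\sm J_{u_k}}|[u]|\dhn\to0$. If $\hn(J_u)<\infty$, this forces $\hn(J_u\sm J_{u_k})\to0$, since $[u]\ne0$ on $J_u$. In this case $\Sigma_u=\emptyset$, and the last assertion follows.
\end{proof}

\begin{remark}\label{rem:SBV}
Let $u\in SBV^p_\infty(\Omega;\Rn)$ be bounded, with $p>1$ and $|(\Sigma_u)_r|=O(r)$. Lemma~\ref{le:quant} with $F=\Sigma_u$ produces a function in $SBV^p$, to which Theorem~\ref{thm:main} applies. So \eqref{eq:N} can be achieved even if $\hn(\Sigma_u)>0$. By Theorem~\ref{thm:sharp}, this is false when only $e(u)$ is in $L^p$.
\end{remark}

\section{Proof of the optimality theorems}\label{sec:opt}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The constants $C,c,c_0,\dots,c_3$ depend only on $n$.

Let $\W$ be the Whitney decomposition of $\Rn\sm K$ into closed dyadic cubes \cite[Chapter~VI]{Ste}. Thus $\diam Q\le\dist(Q,K)\le4\diam Q$, and the sides $\ell(Q)$ of two touching cubes have ratio at most $4$. Let $Q^*$ be the interior of the union of the cubes touching $Q$. These sets have bounded overlap, and $(Q)_{\ell(Q)/4}\subset Q^*$. Let $\W_k$ consist of the cubes of side $2^{-k}$, and fix $k_0\ge0$ such that $Q^*\subset\Omega$ for $Q\in\W_k$, $k\ge k_0$.

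Set $m_k=2^{-k(n-1)}\#\W_k$. By assumption, $m_k=O(2^{\sigma k})$ as $k\to\infty$, for every $\sigma>0$. For $k\ge0$ define
\[
\delta_k:=\inf_{i\ge0}\frac{2^{|k-i|}}{(i+1)^2(1+m_i)}\,,\qquad\lambda_k:=2^k\,,
\]
and let $\delta_k=\delta_0$, $\lambda_k=1$ for $k<0$. Then $\delta_k\le1$ and $\delta_k^{-1}=O(2^{\sigma k})$ for every $\sigma>0$. Therefore, for every $p>1$,
\begin{equation}\label{eq:delta}
\frac12\le\frac{\delta_{k+1}}{\delta_k}\le2\,,\qquad\sum_{k\ge0}m_k\delta_k<\infty\,,\qquad\sum_{k\ge0}m_k2^{-k}\delta_k^{-p'}<\infty\,.
\end{equation}

\medskip\noindent{\bf The cells.}
Call $Q,Q'\in\W$ \emph{neighbours} if $Q\cap Q'$ is an $(n-1)$-dimensional cube. We partition $\Rn\sm K$, up to a null set, into open connected \emph{cells} of three kinds.
\begin{itemize}
\item The \emph{core} of $Q$ is the concentric cube of side $\frac{15}{16}\ell(Q)$.
\item The \emph{connector} of two neighbours $Q,Q'$ is the box orthogonal to $Q\cap Q'$ that joins their cores. Its cross-section is the cube concentric with $Q\cap Q'$ and of half its side.
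\item The \emph{ground cells} of $Q$ are the components of what is left of the interior of $Q$ after removing the closures of the core and of the connectors.
\end{itemize}
The connectors have disjoint closures. If $n\ge3$, each $Q$ has one ground cell. If $n=2$, ground cells and connectors alternate around the core. Call two cells \emph{adjacent} if their common boundary has positive $\hn$ measure. In all dimensions we have:
\begin{itemize}
\item[(A1)] The ground cells and the connectors of $Q$ are adjacent to its core, and under adjacency they form a connected bipartite graph.
\item[(A2)] Two neighbours $Q,Q'$ have ground cells $G\subset Q$, $G'\subset Q'$ that are adjacent to each other and to the connector of $Q$ and $Q'$.
\end{itemize}
Up to translations and dilations, only finitely many configurations of cells occur in the sets $Q^*$.

Let $b=2e_1+e_2$ and $b'=e_1+2e_2$. To each cell $X$ we assign a vector $a_X$. It is $0$ for a ground cell, $\delta_kb$ for the core of $Q\in\W_k$, and $-\delta_kb'$ for a connector whose smaller cube is in $\W_k$.

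\medskip\noindent{\bf The rods.}
Consider a pair of adjacent cells $X,Y$, in a fixed order. Let $\ell=2^{-k}$ be the smallest side of a Whitney cube meeting $X\cup Y$. Let $\nu\in\{\pm e_i\}$ be the normal, pointing into $Y$, to a flat piece of their common boundary. Set $d=a_Y-a_X$. Either $d$ or $-d$ is in the convex cone generated by $b$ and $b'$, so the projection of $\nu$ on $d^\perp$ has length at least $5^{-1/2}$. (If $d=0$, then $d^\perp=\Rn$.) Hence $d^\perp$ has an orthonormal basis all of whose elements $\xi$ satisfy $\xi\cdot\nu\ge\kappa:=(5n)^{-1/2}$.

For each such $\xi$ choose a ball $B_\rho(z)$, with $\rho=c_1\ell$, which the flat piece divides into a half in $X$ and a half in $Y$. For $c_1$ small, all these balls, over all pairs, can be taken disjoint. With $r=c_2\rho$ and $s=s(x)=(x-z)\cdot\xi$, let
\[
T(\alpha,\beta):=\{x\colon\alpha r<s<\beta r\,,\ |x-z-s\xi|<\kappa r/4\}\,.
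\]
For $c_2$ small, $T(-3,-1/2)\subset X$ and $T(1/2,3)\subset Y$. We call $T(-1,1)$ a \emph{rod}, and $T(-3,-2)$ and $T(2,3)$ its \emph{anchors}.

The anchors lying in a cell $X$ are contained in a connected set $D_X$ whose neighbourhood $D_X'$ of width $c_3\diam X$ lies in $X$ and meets no rod. Indeed, prolong each anchor along its axis up to distance $\rho/2$ from $z$. Since the cells have finitely many shapes, the end points can be joined in $X$ by paths at distance at least $c\diam X$ from $\partial X$, with $c$ independent of $c_2$. These paths stay away from the rods if $c_2$ is small.

\medskip\noindent{\bf The function $u$.}
Outside the rods we set $u=a_X$ in each cell $X$. In a rod with $d=0$ we set $u=0$. In a rod with $d\ne0$ we set
\[
u(x)=a_X+h(s)\,d-h'(s)\,|d|\,\vartheta\Big(\frac{x\cdot d}{|d|}\Big)\,\xi\,.
\]
Here $h$ is smooth, $h=0$ for $s\le-r/2$, $h=1$ for $s\ge r/2$, and $r|h'|+r^2|h''|\le C$. The function $\vartheta$ has period $r/\lambda_k$, with $\vartheta(t)=t$ on $[0,r/\lambda_k)$. The two terms $\pm h'\,d\odot\xi$ in the strain cancel, so that in the rod
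\begin{equation}\label{eq:strain}
e(u)=-h''\,|d|\,\vartheta\;\xi\otimes\xi\,,\qquad|e(u)|\le C2^k\delta_k/\lambda_k\le C\,.
\end{equation}
Within $T(-3,3)$ the function $u$ jumps only on at most $C\lambda_k$ hyperplanes \emph{parallel to $\xi$}, with amplitude at most $C\delta_k/\lambda_k$. In the rod we also have $|u|+\ell|\nabla u|\le C\delta_k$.

Thus $u$ is the sum of the functions $a_X\chi_X$ and of corrections supported in the rods. Each term at a scale $2^{-k}\le1$ is in $SBV$, with $BV$ norm at most $C\delta_k2^{-k(n-1)}$. By \eqref{eq:delta} the series converges in $BV(\Omega;\Rn)$, so $u\in SBV(\Omega;\Rn)$. Both $u$ and $e(u)$ are bounded. The construction is locally finite outside $K$, so $\Sigma_u\subset K$.

\medskip\noindent{\bf The motion of a competitor.}
Let $v\in SBD^p(\Omega)$ and $\Gamma=J_v\sm J_u$. For every cell $X\subset\Omega$, Lemma~\ref{le:CCF} on $D_X$ gives $R_X$ and $\omega_X$. Note that $J_v\cap D_X'\subset\Gamma$, because $u$ is constant in $D_X'$. For $Q\in\W_k$, $k\ge k_0$, we write $\ell=2^{-k}$ and
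\[
\eps_Q:=\ell^{1-n}\int_{Q^*}|e(v)|\dx\,.
\]
We say that $Q$ is \emph{good} if $\hn(\Gamma\cap Q^*)\le c_0\ell^{n-1}$, with $c_0$ small.

Let $Q$ be good, and consider a rod between two cells $X,Y\subset Q^*$. Almost no line parallel to $\xi$ meets $J_u\cap T(-3,3)$. So for at least half of the points $x\in T(-3,-2)$ we have $x\notin\omega_X$, $y:=x+5r\xi\notin\omega_Y$, and $[x,y]\cap J_v=\emptyset$. Since $R_Y\cdot\xi$ is constant along $\xi$, slicing gives, for almost all such $x$,
\[
|(R_Y-R_X)(x)\cdot\xi|\le|v-R_X|(x)+|v-R_Y|(y)+\int_{[x,y]}|e(v)|\,\mathrm d\mathcal H^1\,.
\]
Integrating and using \eqref{eq:affine}, we get $|(R_Y-R_X)\cdot\xi|\le C\eps_Q$ on $Q^*$. This holds for all $\xi$ in an orthonormal basis of $d^\perp$. A skew-symmetric matrix is controlled by its action on a hyperplane, so $|\nabla(R_Y-R_X)|\le C\eps_Q/\ell$ as well. It follows that
\begin{equation}\label{eq:tXY}
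|R_Y-R_X-t_{XY}(a_Y-a_X)|\le C\eps_Q\quad\text{on }Q^*\,.
\end{equation}
Here $t_{XY}=t_{YX}$ is the value of $(R_Y-R_X)\cdot d/|d|^2$ at a fixed point of $\partial X\cap\partial Y$, and $t_{XY}=0$ if $d=0$.

Now let $X$ be the core of $Q$, let $Y$ be one of its connectors, and let $G$ be a ground cell of $Q$ adjacent to $Y$. Adding up the three relations \eqref{eq:tXY} we find
\[
|(t_{GX}-t_{XY})\,a_X+(t_{XY}-t_{GY})\,a_Y|\le C\eps_Q\,.
\]
Since $b$ and $b'$ are independent, $t_{GX}$, $t_{XY}$, and $t_{GY}$ differ by at most $C\eps_Q/\delta_k$. Set $t_Q:=t_{G_0X}$ for one fixed ground cell $G_0$ of $Q$. By (A1), for every choice of $G$ and $Y$ the three numbers are within $C\eps_Q/\delta_k$ of $t_Q$.

We record three estimates on $t_Q$. First, let $Q'$ be a good neighbour of $Q$, with connector $Y$, and let $G,G'$ be as in (A2). By \eqref{eq:tXY}, $|R_G-R_{G'}|\le C\eps_Q$ on $Q^*$, and then $|t_{GY}-t_{G'Y}|\le C\eps_Q/\delta_k$. Hence
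\begin{subequations}
\begin{equation}\label{eq:t1}
|t_Q-t_{Q'}|\le C(\eps_Q+\eps_{Q'})/\delta_k\,.
\end{equation}
Second, $u=a_X$ on an anchor in $X$ and $u=0$ on an anchor in $G_0$. Applying \eqref{eq:affine} on these anchors to $R_X-a_X$ and to $R_{G_0}$, we get
\begin{equation}\label{eq:t2}
|t_Q-1|\le C\big(\eps_Q+\ell^{-n}\|v-u\|_{L^1(Q^*)}\big)/\delta_k\,.
\end{equation}
Third, suppose that the whole jump set of $v$ is small in $Q^*$. Then Lemma~\ref{le:CCF} with $D=Q$ gives one rigid motion which, by the same argument, is within $C\eps_Q$ of both $R_X$ and $R_{G_0}$. Thus
\begin{equation}\label{eq:t3}
|t_Q|\le C\eps_Q/\delta_k\qquad\text{if }\ \hn(J_v\cap Q^*)\le c_0\ell^{n-1}\,.
\end{equation}
\end{subequations}

\medskip\noindent{\bf A surface enclosing $K$.}
Let $\tau_Q=\min\{1,|1-t_Q|\}$ if $Q$ is good, and $\tau_Q=1$ otherwise. Let
\[
\mu_Q:=\hn(\Gamma\cap Q^*)+\delta_k^{-1}\int_{Q^*}|e(v)|\dx\,.
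\]
Since $\ell^{n-1}\le C\mu_Q$ when $Q$ is not good, \eqref{eq:t1}--\eqref{eq:t3} imply, for all cubes of side at most $2^{-k_0}$,
\begin{align*}
\ell^{n-1}|\tau_Q-\tau_{Q'}|&\le C(\mu_Q+\mu_{Q'})\qquad\text{if $Q$, $Q'$ are neighbours},\\
\ell^{n-1}\tau_Q&\le C\mu_Q+C2^k\delta_k^{-1}\|v-u\|_{L^1(Q^*)}\,,\\
\ell^{n-1}(1-\tau_Q)&\le C\mu_Q+C\hn(J_v\cap Q^*)\,.
\end{align*}
By H\"older's inequality and \eqref{eq:delta},
\[
\sum_{i\ge k}\sum_{Q\in\W_i}\mu_Q\le C\hn(\Gamma)+C\gamma_k\|e(v)\|_{L^p}\,,\qquad\gamma_k:=\Big(\sum_{i\ge k}m_i2^{-i}\delta_i^{-p'}\Big)^{1/p'}\to0\,.
\]
Fix $k\ge k_0$ and $k'\ge k+3$. Define $\tau$ on $Q\in\W_i$ as $0$ if $i<k$, as $\tau_Q$ if $k\le i\le k'$, and as $1$ if $i>k'$. Let $\tau=1$ on $K$. Then $\tau=1$ near $K$, $\tau=0$ outside $(K)_{C2^{-k}}$, and
\begin{equation}\label{eq:Dtau}
\begin{split}
|\D\tau|(\Rn)\le{}& C\hn(\Gamma)+C\gamma_k\|e(v)\|_{L^p}+C2^k\delta_k^{-1}\|v-u\|_{L^1}\\
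&+C\sum_{Q\in\W_{k'-1}\cup\W_{k'}}\hn(J_v\cap Q^*)\,.
\end{split}
\end{equation}
The last term vanishes as $k'\to\infty$, because $\hn(J_v)<\infty$.

We finish with the standard argument for the boxing inequality \cite{Gus}. By the coarea formula, some superlevel set $F$ of $\tau$ is a neighbourhood of $K$, lies in $(K)_{C2^{-k}}$, and has perimeter at most $|\D\tau|(\Rn)$. Each $x\in K$ is the centre of a ball $B_\varrho(x)$ of which $F$ fills exactly one half. Its radius satisfies $\varrho\le C|F|^{1/n}$, and $\varrho^{n-1}\le C|\D\chi_F|(B_\varrho(x))$ by the relative isoperimetric inequality. The $5r$-covering lemma then bounds the Hausdorff premeasure:
\[
\hn_{\eta_k}(K)\le C|\D\tau|(\Rn)\,,\qquad\eta_k:=C|(K)_{C2^{-k}}|^{1/n}\to0\,.
\]
Combine this with \eqref{eq:Dtau} for $v=v_j$. Letting $k'\to\infty$, $j\to\infty$, and $k\to\infty$, in this order, we obtain $\hn(K)\le C\liminf_j\hn(J_{v_j}\sm J_u)$.
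\end{proof}

\begin{remark}
The usual cohesive energy bounds do not restore \eqref{eq:N}. Let $K$ be an $(n-1)$-dimensional cube, so that $m_k$ is bounded, and fix $p>1$ and $\beta>2$. Choose $\alpha\in(1/p',1)$ and $\gamma$ with $\alpha+1/p<\gamma<\beta-1$. Repeat the construction with $\delta_k=2^{-k/p'}(k+1)^\alpha$ and $\lambda_k=(k+1)^\gamma$ for $k\ge0$. Then \eqref{eq:delta} holds for this $p$, and \eqref{eq:strain} gives $\int_\Omega|e(u)|^p\dx\le C\sum_k(k+1)^{(\alpha-\gamma)p}<\infty$. So \eqref{eq:N} fails for this $u\in SBD^p_\infty(\Omega)$. The jumps at scale $2^{-k}$ have total area at most $C\lambda_k$ and amplitude at most $C\delta_k$, whence
\[
\int_{J_u}\big(\log(2+|[u]|^{-1})\big)^{-\beta}\dhn<\infty\,.
\]
In particular $\int_{J_u}|[u]|^\theta\dhn<\infty$ for every $\theta>0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Fix an integer $L\ge2$ with $2L>2^{p'}$, and then a multiple $N$ of $4$ with $N^{1/p'}>2L^{3(p-1)}$. For a small $h_0>0$ let
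\[
h_k=h_0(LN)^{-k}\,,\qquad w_k=\frac{2h_k}{L-1}\,,\qquad\delta_k=N^{-k}\,,\qquad\theta_k=\frac14L^{-k(p-1)}\,.
\]
Note that $w_k=N(2h_{k+1}+w_{k+1})$. We write $x=(x_1,y)\in\R\times\R^{n-1}$.

\medskip\noindent{\bf The function $f$.}
A \emph{unit} of generation $k$ is an open box $U=I_U\times S_U$, where $I_U$ has length $2h_k+w_k$ and $S_U$ is a cube of side $h_k$. Along $x_1$ it consists of a cube (the \emph{left plate}), a \emph{gap} of width $w_k$, and another cube (the \emph{right plate}). If $\bar y$ is the centre of $S_U$, let
\[
S_U^a:=\{y\in S_U\colon|y_1-\bar y_1|>h_k/4\}\,,\qquad S_U^b:=\{y\in S_U\colon|y_1-\bar y_1|<\theta_kh_k/2\}\,.
\]
The part of the gap over $S_U^b$ is the \emph{bridge}. The part over $S_U^a$ is tiled by units of generation $k+1$, the \emph{children} of $U$, which form rows of $N$ in the direction $e_1$. We start from one unit of generation $0$, compactly contained in $\Omega$. Let $Y_k$ be the disjoint union of the cross-sections $S_U$ of generation $k$, and let $V_k$ be the total volume of these units. Then
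\[
|Y_k|=h_0^{n-1}(N/2)^k\,,\qquad V_k=V_0(2L)^{-k}\,.
\]

For $U$ of generation $k$, let $f_U$ be equal to $\delta_k$ on the right plate and to $(i-1)\delta_{k+1}$ on the $i$-th child of each row. On the bridge let $f_U$ increase affinely in $x_1$ from $0$ to $\delta_k$. Elsewhere let $f_U=0$. Set $f=\sum_Uf_U$, summing over all generations. This function is bounded. Since $\|f_U\|_{BV}\le C\delta_k|S_U|$ and $\delta_k|Y_k|=h_0^{n-1}2^{-k}$, the series converges in $BV$, and $f\in SBV(\Omega)$. The bridges are disjoint, so
\[
\int_\Omega|\nabla f|^p\dx=\sum_k\theta_k|Y_k|\,w_k^{1-p}\delta_k^p=C\sum_k2^{-k}<\infty\,.
\]
By construction, $f$ is constant on each plate, and its values on the two plates of $U$ differ by $\delta_k$. It is Lipschitz on $I_U\times S_U^b$. It is also constant near the relative interior of each face of a child that is orthogonal to $e_1$.

\medskip\noindent{\bf The increment of a competitor across a unit.}
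Let $u=fe_1$, $v\in SBD^p(\Omega)$, and $\Gamma=J_v\sm J_u$. Assume that
\[
\|e(v)\|_{L^p}+\hn(\Gamma)\le\Lambda\,.
\]
It suffices to bound $\|v-u\|_{L^1}$ from below by a positive constant independent of $v$. From now on $C$ may depend on $\Lambda,n,p,L,N,h_0$, but not on $k$ or $v$. We write $v^1=v\cdot e_1$.

Apply Lemma~\ref{le:CCF} to the two plates of a unit $U$ of generation $k$, in which $J_v\subset\Gamma$. We get $R^-,\omega^-$ on the left and $R^+,\omega^+$ on the right. The function $d_U:=(R^+-R^-)\cdot e_1$ is affine and depends only on $y$. Let $Z_U$ be the set of $y\in S_U$ such that $\ol{I_U}\times\{y\}$ meets $\Gamma$, or meets one of the sets $\omega^\pm$ in length greater than $h_k/2$. Then $|Z_U|\le C\hn(\Gamma\cap\ol U)$.

For a.e.\ $y\notin Z_U$ the slice $v^1(\cdot,y)$ is absolutely continuous in each plate. Averaging over the points outside $\omega^\pm$, we obtain
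\begin{equation}\label{eq:drop}
|v^1(s^+,y)-v^1(s^-,y)-d_U(y)|\le\eps_U(y)
\end{equation}
for all $(s^-,y)$ in the left plate and $(s^+,y)$ in the right plate. Here $\eps_U(y)$ is the sum of $\int_{I_U}|e(v)|(s,y)\,\mathrm ds$ and of $2/h_k$ times the integrals of $|v-R^\pm|$ over the slices of the plates outside $\omega^\pm$. Thus $\int_{S_U}\eps_U\,\mathrm dy\le C\int_U|e(v)|\dx$.

Suppose that $|Z_U|\le|S_U^b|/2$. For a.e.\ $y\in S_U^b\sm Z_U$ the slice is absolutely continuous in all of $I_U$, so $|d_U(y)|\le2\eps_U(y)$. We use \eqref{eq:affine} in the box $S_U^b$, and then $\sup_{S_U}|d_U|\le C\theta_k^{-1}\sup_{S_U^b}|d_U|$. This gives
\begin{equation}\label{eq:supd}
\sup_{S_U}|d_U|\le C\theta_k^{-2}h_k^{1-n}\int_U|e(v)|\dx\,.
\end{equation}
If instead $|Z_U|>|S_U^b|/2$, we redefine $Z_U:=S_U$ and $d_U:=0$. Now \eqref{eq:drop}, for a.e.\ $y\notin Z_U$, and \eqref{eq:supd} hold for every unit.

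Let $d_k$, $\eps_k$, $Z_k$ be the resulting functions on $Y_k$ and subset of $Y_k$. By \eqref{eq:supd} and H\"older's inequality, $\|d_k\|_{L^p(Y_k)}\le C\theta_k^{-2}h_k^{1/p'}$. The closed units of one generation have bounded overlap. Therefore
\begin{equation}\label{eq:three}
|Z_k|\le\frac C{\theta_k}\,,\qquad\int_{Y_k}\eps_k\le CV_k^{1/p'}\,,\qquad\int_F|d_k|\le C\theta_k^{-2}\big(h_k|F|\big)^{1/p'}\quad\text{for }F\subset Y_k\,.
\end{equation}
We set
\[
\Phi_k:=2^k\int_{Y_k}d_k\,,\qquad\gamma_k:=2^k\big(V_k^{1/p'}+\theta_k^{-3}h_k^{1/p'}+\theta_k^{-1}\delta_k\big)\,.
\]
By the choice of $L$ and $N$, $\gamma_k$ decays geometrically.

\medskip\noindent{\bf $\Phi_k$ is almost conserved.}
Since $d_U$ is affine, and $S_U^a$ is symmetric about $\bar y$ and has half the measure of $S_U$,
\[
\int_{S_U}d_U\,\mathrm dy=2\int_{S_U^a}d_U\,\mathrm dy\,.
\]
Let $F\subset Y_k$ consist of the points $y\in S_U^a$ that belong to $Z_U$, or to $Z_{U'}$ for some child $U'$ of $U$. Then $|F|\le|Z_k|+|Z_{k+1}|\le C/\theta_k$, and the corresponding subset of $Y_{k+1}$ has measure $N|F|$.

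For a.e.\ $y\in S_U^a\sm F$, let $U_1,\dots,U_N$ be the row of children over $y$. The end points of the segments $I_{U_i}\times\{y\}$ belong neither to $J_u$ nor to $\Gamma$, so $v^1(\cdot,y)$ is continuous there. Its increment across the gap is thus the sum of its increments across the $U_i$, and \eqref{eq:drop} gives
\[
\Big|d_U(y)-\sum_{i=1}^Nd_{U_i}(y)\Big|\le\eps_U(y)+\sum_{i=1}^N\eps_{U_i}(y)\,.
\]
We integrate, sum over $U$, and use \eqref{eq:three} on $F$ and on the corresponding subset of $Y_{k+1}$. The result is
\begin{equation}\label{eq:cons}
|\Phi_k-\Phi_{k+1}|\le C\gamma_k\,.
\end{equation}

\medskip\noindent{\bf Conclusion.}
The points of $Y_k$ whose segment $I_U\times\{y\}$ meets $J_v$ form a set of measure at most $\hn(J_v)$. Outside this set and $Z_k$ we have $|d_k|\le2\eps_k$. By \eqref{eq:three},
\[
|\Phi_k|\le C\big(1+\hn(J_v)\big)^{1/p'}\gamma_k\to0\,.
\]
Summing \eqref{eq:cons} we deduce $|\Phi_k|\le C\sum_{i\ge k}\gamma_i$ for every $k$. This bound no longer involves $\hn(J_v)$.

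On the other hand, averaging \eqref{eq:drop} over $s^\pm$ shows that, outside $Z_U$,
\[
|d_U(y)-\delta_k|\le\eps_U(y)+h_k^{-1}\int_{I_U}|v^1-f|(s,y)\,\mathrm ds\,.
\]
Since $2^k\delta_k|Y_k|=h_0^{n-1}$, another application of \eqref{eq:three} gives $|\Phi_k-h_0^{n-1}|\le C\gamma_k+2^kh_k^{-1}\|v-u\|_{L^1}$. Altogether
\[
h_0^{n-1}\le C\sum_{i\ge k}\gamma_i+2^kh_k^{-1}\|v-u\|_{L^1}\,.
\]
We fix $k$, independently of $v$, so that the first term on the right is at most $h_0^{n-1}/2$. This gives the required lower bound. The last assertion of the theorem follows by taking $v_j=f_je_1$.
\end{proof}

\section{An application}\label{sec:appl}

The measure of the new jump set is the quantity paid in an incremental problem of irreversible crack growth. Let $\Gamma_0\subset\Omega$ be a Borel set, representing a pre-existing crack of possibly infinite measure. Let $\Sigma(\Gamma_0)$ be the set of points of $\ol\Omega$ in every neighbourhood of which $\Gamma_0$ has infinite $\hn$ measure. For $p>1$, $g\in L^1(\Omega;\Rn)$, and $\lambda>0$, consider
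\[
\mathcal F(v):=\int_\Omega|e(v)|^p\dx+\hn(J_v\sm\Gamma_0)+\int_{J_v}|[v]\odot\nu_v|\dhn+\lambda\int_\Omega|v-g|\dx\,.
\]
For $\Gamma_0=\emptyset$ and $p=2$ this is the model cohesive energy of \cite{FI,Cri}, with a fidelity term.

\begin{theorem}
If $\hn(\Sigma(\Gamma_0))=0$, the infimum of $\mathcal F$ on $SBD(\Omega)$ equals its infimum on regular functions. Conversely, let $K$ be as in Theorem~\ref{thm:sharp}, with $\hn(K)>0$. Then there are a countably $\hn$-rectifiable $\Gamma_0$ with $\Sigma(\Gamma_0)\subset K$, a bounded $g$, and $\lambda>0$ such that
\[
\inf_{SBD(\Omega)}\mathcal F<\inf_{SBD^p(\Omega)}\mathcal F\,.
\]
\end{theorem}

\begin{proof}
If $\mathcal F(u)<\infty$, then $u\in SBD^p_\infty(\Omega)$ and $\Sigma_u\subset\Sigma(\Gamma_0)$. In the first case Theorem~\ref{thm:main} gives regular functions with \eqref{eq:main1} and $\hn(J_{u_k}\sm\Gamma_0)\le\hn(J_u\sm\Gamma_0)+o(1)$. Hence $\limsup_k\mathcal F(u_k)\le\mathcal F(u)$.

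For the converse, take $u$ from Theorem~\ref{thm:sharp}, $\Gamma_0=J_u$, and $g=su$. The value $\mathcal F(su)$ does not depend on $\lambda$, and it is smaller than $c_n\hn(K)$ for a small $s>0$. Suppose that there is no gap for any $\lambda=j\in\mathbb N$. Then there are $v_j\in SBD^p(\Omega)$ whose energy, for $\lambda=j$, is at most $\mathcal F(su)+1/j$. The functions $v_j/s$ satisfy \eqref{eq:weak}, and $\limsup_j\hn(J_{v_j}\sm J_u)<c_n\hn(K)$. This contradicts Theorem~\ref{thm:sharp}.
\end{proof}

\end{document}
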